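# The Quantum Bayesian Second Law of Thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Bayesian Second Law, together with its refinement by a cycled distribution, to finite-dimensional quantum systems. The state, the dynamics and the measurement need not commute. For each outcome $m$ of a final measurement we prove $\Delta H(\rho_m,\rho)+\langle Q\rangle_{F|m}\ge D_{\rm meas}(\rho_{0|m}\|\tilde\rho_m)$. The left side is the change in cross entropy plus the conditional heat. The right side is the measured relative entropy between the retrodicted initial state and a cycled state averaged over modular time. The bound is optimal: every pair of full-rank states occurs in an experiment that saturates it, and no other average over modular time gives a valid law. Without the average, the entropy production can tend to zero while the two states become orthogonal. We also obtain exact conditional Crooks and Jarzynski relations, a version for monitored systems, and a dimension-independent remainder for the operator form of strong subadditivity.

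## 1 Introduction

The Second Law constrains averages, but an experimenter sees one result at a time. Having seen an unusual result, she should revise her description of the system, both as it is now and as it was when the experiment began. It is natural to ask what remains of the Second Law after this revision.

For classical systems, Bartolotta, Carroll, Leichenauer and Pollack [1] answered with the refined Bayesian Second Law (BSL),

$$\Delta H(\rho_m,\rho)+\langle\mathcal Q\rangle_{F|m}\ \ge\ D(\rho_{0|m}\|\tilde\rho_m)\ \ge\ 0. \tag{1.1}$$

Here $\Delta H$ is the change in the cross entropy of the updated distribution with respect to the original one, and $\langle\mathcal Q\rangle_{F|m}$ is the generalized heat released in runs with outcome $m$. The relative entropy compares the updated initial distribution with the result of running the reverse protocol on the updated final distribution. An outcome with little entropy production therefore labels a process that can nearly be undone. The quantum extension was left to future work.

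A single spin shows the difficulty. Polarize it partly along $x$, let it dephase along $z$, and find it to be up. The reverse protocol leaves an up spin alone. The retrodicted initial state, however, is tilted toward $x$ by our knowledge of the preparation. These are distinct pure states, so their relative entropy is infinite, although the entropy production is below $\log2$. The literal transcription of (1.1) is false.

Several lines of work bear on the problem. Retrodiction has been used to define quantum entropy production and to derive fluctuation theorems [2–4]. Without conditioning, cycled-state bounds are known for unital channels [5] and thermalizing semigroups [6]. Bounds for individual measurement records are known as well [7–9], with the quantum versions built on projective measurements at both ends of the experiment. The closest mathematical results are the operator inequalities of Kim [10] and Ruskai [11]. For a system coupled to a finite bath, these already imply that the quantity we study is non-negative. Vershynina [12] supplied remainders for them, with constants that depend on the smallest eigenvalues of the states. To our knowledge, no quantum form of the refinement in (1.1) has been given.

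We prove that, for an arbitrary initial state and an arbitrary final measurement,

$$\Delta H(\rho_m,\rho)+\langle Q\rangle_{F|m}\ \ge\ D_{\rm meas}(\rho_{0|m}\|\tilde\rho_m)\ \ge\ 0. \tag{1.2}$$

Two things have changed. The relative entropy is now the largest one that a measurement can reveal. The reverse experiment is also preceded and followed by unitary rotations through a random modular time. Neither change has any effect on a classical system, so (1.2) contains (1.1) for finite state spaces. The proof adapts the complex-interpolation method developed for the unconditioned data processing inequality [13–16], where the same distribution of modular times appears.

Both changes are forced. For any two full-rank states, the least entropy production of an experiment having them as its retrodicted and cycled states is exactly their measured relative entropy. We also find the best constant in (1.2) for every distribution of modular times. It equals one for a single distribution, and it vanishes if the rotations are omitted. After proving these statements we show how a pointer can record the conditional entropy production, and we work through some applications.

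## 2 Setup

### 2.1 The System and Its Evolution

All Hilbert spaces are finite-dimensional and $k_B=1$. The system starts in a state $\rho_0$. The forward protocol implements a channel $\mathcal N$, producing $\rho_\tau=\mathcal N(\rho_0)$. Powers and logarithms of positive operators are taken on their supports.

The cross entropy of two states is $H(\alpha,\tilde\alpha)=-{\rm tr}\,\alpha\log\tilde\alpha=S(\alpha)+D(\alpha\|\tilde\alpha)$, where $S$ is the von Neumann entropy and $D$ is the Umegaki relative entropy. For non-negative vectors we write $D(p\|p')=\sum_ip_i\log(p_i/p_i')$, even when $p'$ is not normalized.

Given a finite POVM $\Lambda=\{\Lambda_i\}$, let $\Lambda(\alpha)$ be the vector with entries ${\rm tr}\,\Lambda_i\alpha$. The measured relative entropy is

$$D_{\rm meas}(\alpha\|\tilde\alpha)=\sup_\Lambda D\big(\Lambda(\alpha)\|\Lambda(\tilde\alpha)\big). \tag{2.1}$$

For states it lies between $\frac12\|\alpha-\tilde\alpha\|_1^2$ and $D(\alpha\|\tilde\alpha)$. For full-rank states it equals $D$ if and only if they commute [17].

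### 2.2 Measurement and Bayesian Updating

The outcome $m$ is described by an effect $0\le M\le1$, with probability $P(m)={\rm tr}\,M\rho_\tau>0$. We use the standard quantum Bayes rule [18,19]:

$$\rho_{\tau|m}=\frac{\rho_\tau^{1/2}M\rho_\tau^{1/2}}{P(m)},\qquad \rho_{0|m}=\frac{\rho_0^{1/2}\mathcal N^\dagger(M)\rho_0^{1/2}}{P(m)}. \tag{2.2}$$

Averaging these states over outcomes returns $\rho_\tau$ and $\rho_0$. The change in cross entropy is

$$\Delta H(\rho_m,\rho)=H(\rho_{\tau|m},\rho_\tau)-H(\rho_{0|m},\rho_0)=\frac{{\rm tr}\,M\big[\mathcal N(\rho_0\log\rho_0)-\rho_\tau\log\rho_\tau\big]}{P(m)}. \tag{2.3}$$

### 2.3 The Reverse Protocol and the Cycled State

Let $\mathcal R$ be the channel that time-reverses the state, runs the reverse protocol, and time-reverses again. As in [1], it need not come from a heat bath. For real $u$ define

$$\tilde\rho_m(u)=\rho_0^{-iu}\,\mathcal R\big(\rho_\tau^{iu}\rho_{\tau|m}\rho_\tau^{-iu}\big)\,\rho_0^{iu}. \tag{2.4}$$

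We call $u$ the modular time. For a thermal state at inverse temperature $\beta$, the rotation is free evolution through a time of magnitude $\beta|u|$. The trace of $\tilde\rho_m(u)$ is at most one, and it equals one if $\rho_0$ has full rank.

The cycled state is the average

$$\tilde\rho_m=\int w(u)\,\tilde\rho_m(u)\,du,\qquad w(u)=\frac{\pi}{2\cosh^2\pi u}. \tag{2.5}$$

The probability density $w$ is that of Junge et al. [14], rescaled. We will need its Fourier transform: for $r,r'>0$,

$$\int w(u)\Big(\frac r{r'}\Big)^{iu}du=\frac{\sqrt{rr'}\,\log(r/r')}{r-r'}=\int_0^\infty\frac{\sqrt{rr'}\,dt}{(r+t)(r'+t)}. \tag{2.6}$$

### 2.4 Heat Flow

Classically, heat is the logarithm of the ratio of forward to reverse transition probabilities. The quantum counterpart is local detailed balance for Kraus operators [20]. We call a finite family of operators $K_j$ and real numbers $q_j$ a *heat representation* if

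$$\mathcal N=\sum_jK_j(\cdot)K_j^\dagger\quad\text{and}\quad \mathcal R-\sum_je^{-q_j}K_j^\dagger(\cdot)K_j\ \text{ is completely positive}. \tag{2.7}$$

The conditional heat and the conditional entropy production are

$$\langle Q\rangle_{F|m}=\frac1{P(m)}\sum_jq_j\,{\rm tr}\,MK_j\rho_0K_j^\dagger,\qquad \Sigma_m=\Delta H(\rho_m,\rho)+\langle Q\rangle_{F|m}. \tag{2.8}$$

For example, let the system interact through any unitary $U$ with an initially uncorrelated bath in a Gibbs state $\omega=\sum_a\omega_a|a\rangle\langle a|$, and let $\mathcal R={\rm tr}_{\rm bath}[U^\dagger(\,\cdot\otimes\omega)U]$. Then $K_{ba}=\sqrt{\omega_a}\langle b|U|a\rangle$ and $q_{ba}=\log(\omega_a/\omega_b)$ satisfy (2.7). The number $q_{ba}$ is the energy gained by the bath divided by its temperature.

There is also a generalized heat that depends only on the two channels. Write $\mathcal R=\sum_kL_k^\dagger(\cdot)L_k$ with the $L_k$ linearly independent. Assume that the Kraus operators of $\mathcal N$ lie in their span. This condition is necessary for (2.7), and classically it says that no transition is strictly irreversible. Then

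$$\mathcal N=\sum_{kl}Z_{kl}L_k(\cdot)L_l^\dagger$$

for a unique matrix $Z\ge0$, the Radon–Nikodym derivative of [21]. Diagonalize $Z$ by a unitary change of the $L_k$. Its positive eigenvalues $z_j$ give a heat representation $K_j=\sqrt{z_j}L_j$, $q_j=\log z_j$, whose conditional heat we denote by $\langle\mathcal Q\rangle_{F|m}$.

This representation has the least heat. Given any other, complete $\{e^{-q_j/2}K_j\}$ to a family $\{L_j'\}$ with $\mathcal R=\sum_jL_j'^\dagger(\cdot)L_j'$. Put $z_j=e^{q_j}$, with $z_j=0$ for the added operators. Then $L_j'=\sum_k\overline{Y_{jk}}L_k$ for an isometry $Y$, and $Z=Y^\dagger{\rm diag}(z)Y$. The operator Jensen inequality [22] for $x\log x$ gives

$$Y^\dagger{\rm diag}(z\log z)Y\ge Z\log Z.$$

Pairing this with the positive matrix $G_{lk}={\rm tr}\,ML_k\rho_0L_l^\dagger$ yields $\langle Q\rangle_{F|m}\ge\langle\mathcal Q\rangle_{F|m}$.

By an *experiment* we mean a choice of $\rho_0$, $\mathcal N$, $\mathcal R$, a heat representation, and $M$. All our results hold for any heat representation.

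## 3 Second Laws from Subharmonicity

The classical proof compares two joint distributions of initial and final microstates. Lacking these, we interpolate analytically between forward and reverse amplitudes. This section gives the inequality that replaces monotonicity of relative entropy. It is a variant of the three-lines arguments in [14–16].

Let $\Psi(z)=\sum_\lambda e^{-z\lambda}\psi_\lambda$ be a finite sum, with real $\lambda$ and vectors $\psi_\lambda$ in a Hilbert space. Suppose that

$$\|\Psi(0)\|=1,\qquad\|\Psi(iu)\|\le1\quad\text{for all real }u. \tag{3.1}$$

Fix a finite POVM on that space and put $p_z(i)=\langle\Psi(z),\Lambda_i\Psi(z)\rangle$. We will show that

$$-{\rm Re}\,\langle\Psi(0),\Psi'(0)\rangle\ \ge\ \int w(u)\,D\big(p_0\|p_{1/2+iu}\big)\,du. \tag{3.2}$$

Consider

$$\Phi(z)=-D(p_0\|p_z)=\sum_{i:\,p_0(i)>0}p_0(i)\log\frac{\|\Lambda_i^{1/2}\Psi(z)\|^2}{p_0(i)}. \tag{3.3}$$

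The logarithm of the norm of a holomorphic vector function is subharmonic, so $\Phi$ is subharmonic. On the strip $0\le{\rm Re}\,z\le\frac12$ it is bounded above and continuous with values in $[-\infty,\infty)$. It therefore lies below the Poisson integral of its boundary values. (Apply the maximum principle to the bounded function $\max(\Phi,-n)$ and let $n\to\infty$.) For $0<\theta<\frac12$ this reads

$$\Phi(\theta)\le\int\frac{\sin2\pi\theta\;\Phi(iu)}{\cosh2\pi u-\cos2\pi\theta}\,du+\int\frac{\sin2\pi\theta\;\Phi(\frac12+iu)}{\cosh2\pi u+\cos2\pi\theta}\,du. \tag{3.4}$$

By concavity of the logarithm and (3.1), $\Phi(iu)\le\log\|\Psi(iu)\|^2\le0$. We may thus drop the first integral.

Now divide by $2\theta$ and let $\theta\to0$. The ratio of the second kernel to $2\theta\,w(u)$ tends to one uniformly in $u$. Since $\Phi$ is bounded above, Fatou's lemma bounds the upper limit of the right side by $\int w(u)\Phi(\frac12+iu)\,du$.

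On the left, $\Phi(0)=0$ and

$$\partial_\theta\Phi(0)=\sum_{i:\,p_0(i)>0}\partial_\theta p_\theta(i)\big|_{\theta=0}.$$

The omitted outcomes have $\Lambda_i^{1/2}\Psi(0)=0$, so their derivatives vanish and can be included in the sum. Hence $\partial_\theta\Phi(0)=\partial_\theta\|\Psi(\theta)\|^2|_{\theta=0}=2\,{\rm Re}\langle\Psi(0),\Psi'(0)\rangle$. This proves (3.2).

## 4 The Quantum Bayesian Second Law

### 4.1 Cross-Entropy Formulation

We apply (3.2) to the list of operators

$$\Psi_j(z)=\frac{e^{-zq_j}}{\sqrt{P(m)}}\;\rho_0^{1/2-z}K_j^\dagger\,\rho_\tau^{z}M^{1/2}, \tag{4.1}$$

with the inner product $\langle A,B\rangle=\sum_j{\rm tr}\,A_j^\dagger B_j$. Inserting the spectral decompositions of $\rho_0$ and $\rho_\tau$ shows that $\Psi$ is a finite sum of exponentials.

Since $K_j\rho_0K_j^\dagger\le\rho_\tau$, the support projector $\rho_\tau^0$ can be dropped at $z=0$. Direct multiplication, using (2.7), then gives four facts:

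$$\begin{aligned}
\textstyle\sum_j\Psi_j(0)\Psi_j(0)^\dagger&=\rho_{0|m},\\
\|\Psi(iu)\|^2&={\rm tr}\big[M\rho_\tau^{-iu}\mathcal N(\rho_0)\rho_\tau^{iu}\big]/P(m)=1,\\
\textstyle\sum_j\Psi_j(\tfrac12+iu)\Psi_j(\tfrac12+iu)^\dagger&\le\tilde\rho_m(u),\\
-\langle\Psi(0),\Psi'(0)\rangle&={\rm tr}\,M\Big[\textstyle\sum_jK_j(q_j\rho_0+\rho_0\log\rho_0)K_j^\dagger-\rho_\tau\log\rho_\tau\Big]\Big/P(m)=\Sigma_m.
\end{aligned}\tag{4.2}$$

The first two verify (3.1). The second is what permits conditioning: the rotations leave $\rho_0$ and $\rho_\tau$ fixed, so they do not change the probability of the outcome.

Let a POVM $\Lambda$ on the system act on each $\Psi_j$ by left multiplication. Then $p_0=\Lambda(\rho_{0|m})$, and $p_{1/2+iu}\le\Lambda(\tilde\rho_m(u))$ entrywise. Equation (3.2) becomes

$$\Sigma_m\ \ge\ \int w(u)\,D\big(\Lambda(\rho_{0|m})\,\|\,\Lambda(\tilde\rho_m(u))\big)\,du\qquad\text{for every }\Lambda. \tag{4.3}$$

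The integrand is non-negative because ${\rm tr}\,\tilde\rho_m(u)\le1$. Convexity moves the average into the second argument. Taking the supremum over $\Lambda$, we find that every experiment obeys

$$\boxed{\ \Delta H(\rho_m,\rho)+\langle Q\rangle_{F|m}\ \ge\ D_{\rm meas}(\rho_{0|m}\|\tilde\rho_m)\ \ge\ 0.\ } \tag{4.4}$$

This is the refined quantum BSL. In terms of $\Delta S(\rho_m)=S(\rho_{\tau|m})-S(\rho_{0|m})$ it reads

$$\Delta S(\rho_m)+\langle Q\rangle_{F|m}\ge D_{\rm meas}(\rho_{0|m}\|\tilde\rho_m)+D(\rho_{0|m}\|\rho_0)-D(\rho_{\tau|m}\|\rho_\tau). \tag{4.5}$$

The new content of (4.4) is the remainder. Positivity alone is the operator Jensen inequality for $x\log x$, applied to the contraction with blocks $e^{-q_j/2}K_j^\dagger$ and the operator $\bigoplus_je^{q_j}\rho_0$.

### 4.2 The Remainder Is the Largest Possible

Let $\alpha$ and $\tilde\alpha$ be any full-rank states in dimension $d\ge2$. We construct an experiment with $\rho_{0|m}=\alpha$ and $\tilde\rho_m=\tilde\alpha$ that saturates (4.4).

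Consider the function ${\rm tr}\,\alpha\log X-{\rm tr}\,\tilde\alpha X$ on $X>0$, familiar from the variational formula of [17]. Evaluating the traces in an eigenbasis of $X$ shows that it tends to $-\infty$ when any eigenvalue of $X$ tends to $0$ or $\infty$. It therefore has a maximizer $X$. Stationarity and (2.6) give

$$\tilde\alpha=\int_0^\infty(X+t)^{-1}\alpha(X+t)^{-1}dt=\int w(u)\,X^{-iu}EX^{iu}du,\qquad E\equiv X^{-1/2}\alpha X^{-1/2}. \tag{4.6}$$

Taking the trace shows that $E$ is a state, so $0\le E\le1$. Set $E_0=E$ and $E_k=(1-E)/(d-1)$ for $1\le k<d$. These operators form a POVM and each has unit trace, so

$$\mathcal N=\sum_k{\rm tr}[E_k\,\cdot\,]\,|k\rangle\langle k|$$

is a unital channel. Take $\mathcal R=\mathcal N^\dagger$, all $q_j=0$, $\rho_0=X/{\rm tr}X$ and $M=|0\rangle\langle0|$.

Then $P(m)=1/{\rm tr}X$, $\rho_{\tau|m}=M$ and $\rho_{0|m}=\alpha$. Since $\rho_\tau$ is diagonal and $\mathcal R(M)=E$, equation (4.6) says that $\tilde\rho_m=\tilde\alpha$. The entropy production is

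$$\Sigma_m=-\log P(m)+{\rm tr}\,\alpha\log\rho_0={\rm tr}\,\alpha\log X.$$

In an eigenbasis of $X$, with eigenvalues $x_k$, equation (4.6) gives $\alpha_{kk}=x_k\tilde\alpha_{kk}$. Measuring in that basis therefore yields the relative entropy $\sum_k\alpha_{kk}\log x_k=\Sigma_m$. Together with (4.4), this proves

$$\min\big\{\Sigma_m:\ \rho_{0|m}=\alpha,\ \tilde\rho_m=\tilde\alpha\big\}=D_{\rm meas}(\alpha\|\tilde\alpha), \tag{4.7}$$

where the minimum is over all experiments.

Thus no function of the two states can improve on (4.4) at any full-rank pair. In particular, replacing $D_{\rm meas}$ by the Umegaki relative entropy gives a false statement at every non-commuting full-rank pair.

### 4.3 The Average Is the Only Possible One

One might hope to simplify the reverse experiment by choosing the modular time differently. For a probability measure $\nu$, let $\tilde\rho_m^\nu=\int\tilde\rho_m(u)\,\nu(du)$. For every $\eta>0$ we have the equivalence

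$$\Sigma_m\ge\eta\,D_{\rm meas}(\rho_{0|m}\|\tilde\rho^\nu_m)\ \text{ in all experiments}\quad\Longleftrightarrow\quad\eta\,\nu(du)\le w(u)\,du. \tag{4.8}$$

If $\eta\nu\le w\,du$, replace $w\,du$ by $\eta\nu$ in (4.3), whose integrand is non-negative, and use convexity as before.

For the converse, Appendix A constructs experiments showing that the left side of (4.8) implies

$$\eta\int|f(u)|^2\,\nu(du)\le\int|f(u)|^2\,w(u)\,du \tag{4.9}$$

for every finite sum $f(u)=\sum_kc_kr_k^{iu}$ with $r_k>0$. Let $\varphi\ge0$ be continuous with compact support. For large $L$, let $\varphi_L$ be the $L$-periodic function that agrees with $\varphi$ on $[-L/2,L/2]$. By Fejér's theorem, $\sqrt{\varphi_L}$ is a uniform limit of such sums, so

$$\eta\int\varphi\,d\nu\le\eta\int\varphi_L\,d\nu\le\int\varphi_L\,w\,du.$$

Letting $L\to\infty$ gives $\eta\int\varphi\,d\nu\le\int\varphi\,w\,du$, which proves (4.8).

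There are three immediate consequences:

- The constant $\eta=1$ is attained only by $w$.
- If the modular time is restricted to $|u|\le T$, the best constant is $\int_{-T}^Tw\,du=\tanh\pi T$, attained by truncating $w$.
- The unrotated reverse experiment, $\nu=\delta_0$, admits no positive constant.

The last failure is complete. Appendix A gives a sequence of experiments with zero heat and pure retrodicted and cycled states for which

$$\Sigma_m\to0\qquad\text{while}\qquad{\rm tr}\big[\rho_{0|m}\,\mathcal R(\rho_{\tau|m})\big]\to0. \tag{4.10}$$

Classically, (1.1) forces these two states together as $\Sigma_m\to0$, whatever the size of the system.

## 5 Quantum Bayesian Jarzynski Equalities

The quantity $\Sigma_m$ can be read from a meter. Gaussian meters are a standard tool for quantum work statistics and their weak-measurement limit [23,24]. Here we combine one with a final effect that need not commute with $\rho_\tau$.

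Let $\Pi_r$ and $\Pi'_{r'}$ be the spectral projectors of $\rho_0$ and $\rho_\tau$ for positive eigenvalues $r$ and $r'$. The coefficients in $\Psi(z)=\sum_\lambda e^{-z\lambda}\psi_\lambda$ are

$$\psi_{\lambda,j}=\frac1{\sqrt{P(m)}}\sum_{\log r+q_j-\log r'=\lambda}\sqrt r\;\Pi_rK_j^\dagger\Pi'_{r'}M^{1/2}. \tag{5.1}$$

Prepare a pointer in the wavefunction

$$\phi(s)=(2\pi v)^{-1/4}e^{-(s-v/2)^2/4v},$$

with any variance $v>0$. Translate it coherently by $\log r$ at the start, by $q_j$ when $K_j$ acts, and by $-\log r'$ at the end. Then measure the system and read the pointer position $s$. The joint density of $m$ and $s$ is $P(m)\,p_{F|m}(s)$, where

$$p_{F|m}(s)=\Big\|\sum_\lambda\phi(s-\lambda)\psi_\lambda\Big\|^2. \tag{5.2}$$

We have $\int\phi(s-\lambda)\phi(s-\lambda')\,ds=e^{-(\lambda-\lambda')^2/8v}$. It follows that $\int p_{F|m}\,ds$ is a Gaussian average of $\|\Psi(iu)\|^2$, which equals one by (4.2). The pointer thus leaves $P(m)$ unchanged. Its conditional mean is

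$$\langle s\rangle_{F|m}=\frac v2+\sum_{\lambda,\lambda'}\frac{\lambda+\lambda'}2\,e^{-(\lambda-\lambda')^2/8v}\langle\psi_\lambda,\psi_{\lambda'}\rangle=\frac v2+\Sigma_m+O(1/v), \tag{5.3}$$

where the last step uses the fourth line of (4.2). If $M$ commutes with $\rho_\tau$, the $\psi_\lambda$ are orthogonal and the error term vanishes.

In the reverse experiment, start from $\rho_{\tau|m}$ and give an identical pointer the opposite translations. Keep the runs that use one of the operators $e^{-q_j/2}K_j^\dagger$ and end in the support of $\rho_0$, and call their total probability $b_m\le1$. Because $\phi(-x)=e^{-x/2}\phi(x)$, the amplitude for the reading $-s$ is

$$\sum_\lambda\phi(\lambda-s)\,e^{-\lambda/2}\psi_\lambda=e^{-s/2}\sum_\lambda\phi(s-\lambda)\,\psi_\lambda. \tag{5.4}$$

Taking squared norms and then integrating gives exact Crooks and Jarzynski relations for each outcome:

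$$p_{R|m}(-s)=e^{-s}\,p_{F|m}(s),\qquad\langle e^{-s}\rangle_{F|m}=b_m. \tag{5.5}$$

Here $b_m=1$ if $\rho_0$ has full rank and the difference of maps in (2.7) vanishes.

By (5.5), the relative entropy of $p_{F|m}(s)$ with respect to $p_{R|m}(-s)$ is $\langle s\rangle_{F|m}$. An uncoupled pointer contributes $v/2$, and the excess tends to $\Sigma_m$ as $v\to\infty$. This is the quantum form of the classical identity $\Sigma_m=D(P_{F|m}\|P_{R|m})$ of [1].

## 6 Applications

### 6.1 Special Cases

**Classical systems.** Take $\rho_0$ and $M$ diagonal, with $K_{x'x}=\sqrt{\pi_F(x\to x')}\,|x'\rangle\langle x|$ and $q_{x'x}=\log[\pi_F(x\to x')/\pi_R(\overline{x'}\to\overline x)]$. All states in (4.4) are then diagonal and the rotations drop out, so we recover (1.1). For commuting states the experiment of Section 4.2 is classical. Hence (1.1) also cannot be improved as a function of its two distributions.

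**No measurement.** For $M=1$ the left side of (4.4) is $\Delta S+\langle Q\rangle_F$. In this case the results of [5,6] are stronger than ours in their settings, since they use the Umegaki relative entropy and need no rotation. Sections 4.2 and 4.3 show that neither feature survives conditioning.

**Measurements during the protocol.** Suppose that the system is monitored, possibly inefficiently and with feedback, giving a record $y$. The record is described by completely positive maps $\mathcal N_y$ and $\mathcal R_y$, which we assume satisfy (2.7). Let $P_F(y)={\rm tr}\,\mathcal N_y(\rho_0)>0$.

The derivation of the first inequality in (4.4) did not use trace preservation. We may therefore apply it to $\mathcal N_y/P_F(y)$ and $\mathcal R_y/P_F(y)$, so that $\rho_\tau$ is the state conditioned on $y$. Write the average (2.5), formed with $\mathcal R_y$, as $P_R(y)\,\hat\rho_{y,m}$ with ${\rm tr}\,\hat\rho_{y,m}=1$. For full-rank $\rho_0$, the factor $P_R(y)$ is the probability of the reversed record in that reverse experiment. We obtain

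$$\Delta H+\langle Q\rangle_{F|y,m}\ \ge\ \log\frac{P_F(y)}{P_R(y)}+D_{\rm meas}(\rho_{0|y,m}\|\hat\rho_{y,m}). \tag{6.1}$$

The first term on the right is of the type found in [7–9]. Equation (6.1) adds a non-negative remainder and needs no projective measurement at either end.

### 6.2 A Dephased Qubit

Return to the spin of the Introduction. Let $\rho_0=\frac12(1+\kappa\sigma_x)$ with $0<\kappa<1$. Let $\mathcal N=\mathcal R$ be complete dephasing along $z$, and let $M$ project on spin up. There is no heat, and

$$\Sigma_m=\frac{1+\kappa}2\log(1+\kappa)+\frac{1-\kappa}2\log(1-\kappa). \tag{6.2}$$

The state $\rho_{0|m}$ is pure, with Bloch vector $(\kappa,0,\sqrt{1-\kappa^2})$. The unrotated cycled state has Bloch vector $(0,0,1)$. By (2.6), the average (2.5) shortens this to

$$\Big(0,\ 0,\ \frac{\sqrt{1-\kappa^2}\;{\rm artanh}\,\kappa}{\kappa}\Big).$$

Measuring $\sigma_x$ gives the distributions $(\frac{1+\kappa}2,\frac{1-\kappa}2)$ and $(\frac12,\frac12)$, whose relative entropy is exactly (6.2). The quantum BSL is therefore saturated for every $\kappa$.

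For small $\kappa$ we have $\Sigma_m\sim\kappa^2/2$, whereas $D(\rho_{0|m}\|\tilde\rho_m)\sim(\kappa^2/4)\log(1/\kappa^2)$. Even for a qubit, no positive multiple of the Umegaki relative entropy is a valid remainder.

### 6.3 Operator Strong Subadditivity

The same method sharpens the inequalities of Kim and Ruskai. For full-rank states $\rho_{ABC}$ and $\gamma_{AB}$, define

$$\mathcal K_C={\rm tr}_{AB}\big[\rho_{ABC}\,(\log\rho_{ABC}-\log\rho_{BC}-\log\gamma_{AB}+\log\gamma_B)\big]. \tag{6.3}$$

They proved that $\mathcal K_C\ge0$ [10,11]. For $\gamma_{AB}=\rho_{AB}$, the trace of this inequality is strong subadditivity.

Let $M\ne0$ be an effect on $C$. Put $P(m)={\rm tr}\,M\rho_C$ and $\rho^m_{ABC}=M^{1/2}\rho_{ABC}M^{1/2}/P(m)$, and consider

$$\Psi(z)=P(m)^{-1/2}\,\rho_{ABC}^{1/2-z}\,\rho_{BC}^z\,M^{1/2}\,\gamma_B^{-z}\,\gamma_{AB}^z.$$

Then $\|\Psi(iu)\|^2={\rm tr}[\rho_{ABC}\,\rho_{BC}^{iu}M\rho_{BC}^{-iu}]/P(m)=1$. Since $M$ commutes with $\gamma_{AB}$ and $\gamma_B$, we also have $-\langle\Psi(0),\Psi'(0)\rangle={\rm tr}[M\mathcal K_C]/P(m)$.

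The operator $\Psi^\dagger\Psi$ equals $\rho^m_{ABC}$ at $z=0$. At $z=\frac12+iu$ it equals

$$\mathcal P_u(\rho^m_{BC})\equiv\gamma_{AB}^{1/2-iu}\gamma_B^{-1/2+iu}\,\rho^m_{BC}\,\gamma_B^{-1/2-iu}\gamma_{AB}^{1/2+iu}.$$

Applying (3.2) with POVMs acting by right multiplication, and then using convexity, gives

$$\frac{{\rm tr}\,M\mathcal K_C}{P(m)}\ \ge\ D_{\rm meas}\Big(\rho^m_{ABC}\,\Big\|\int w(u)\,\mathcal P_u(\rho^m_{BC})\,du\Big). \tag{6.4}$$

The recovery channel is the same for every outcome. For $M=1$ this is the bound of Sutter, Berta and Tomamichel [15]. Unlike the remainders of [12], it has no constant depending on the spectra or the dimension.

## 7 Discussion

Our main result is the refined quantum BSL (4.4), together with the optimality statements (4.7) and (4.8). The first of these fixes the divergence in the law, and the second fixes the reverse experiment among all averages over modular time.

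**The Bayesian arrow of time.** Suppose that the evolution factors into successive channels, each with a heat representation. Let $M_t$ be the effect propagated back to time $t$ by the adjoint channels, and put $\rho_{t|m}=\rho_t^{1/2}M_t\rho_t^{1/2}/P(m)$. Applying (4.4) to each step shows that $H(\rho_{t|m},\rho_t)$, plus the conditional heat released up to time $t$, never decreases. The arrow of time identified in [1] therefore persists with coherence, for every outcome.

**Entropy production and reversibility.** Classically, small conditional entropy production guarantees that the reverse protocol nearly restores the retrodicted state. By (4.10), this guarantee has no dimension-independent quantum analogue. What survives is the same guarantee for a reverse experiment with randomized modular time.

**Future directions.** We have treated only finite dimensions. Oscillators and fields will require control of the domains of the operators in (4.1). It would also be useful to know the largest remainder when more data are available, such as $\rho_0$ itself or the whole family $\tilde\rho_m(u)$.

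## A Weakly Coherent Experiments

Here we prove (4.9) and (4.10). Fix $f(u)=\sum_{k=1}^Nc_kr_k^{iu}$, not identically zero, with distinct $r_k>0$. Choose $0<\delta<\min_kr_k$ and $\epsilon>0$ with $\epsilon^2\sum_k|c_k|^2<\delta$. On the span of $|0\rangle,\dots,|N\rangle$ define

$$A_\epsilon=\delta\,|0\rangle\langle0|+B+\epsilon\big(|0\rangle\langle\xi|+|\xi\rangle\langle0|\big),\qquad B=\sum_{k\ge1}r_k|k\rangle\langle k|,\qquad\langle\xi|=\sum_{k\ge1}c_k\sqrt{r_k}\,\langle k|.$$

The condition on $\epsilon$ makes $A_\epsilon$ positive definite.

Let $\rho_0\propto A_\epsilon$. Let $\mathcal N=\mathcal R$ have Kraus operators $|0\rangle\langle0|$ and $1-|0\rangle\langle0|$, with zero heat, so that $\rho_\tau\propto A_0$. Take $M=|e\rangle\langle e|/N$ with $|e\rangle=\sum_{k\ge1}|k\rangle$, and put $W=\sum_kr_k$. The states $\rho_{0|m}$ and $\tilde\rho_m(u)$ are pure, with unit vectors

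$$|a\rangle=W^{-1/2}A_\epsilon^{1/2}|e\rangle,\qquad|b_u\rangle=W^{-1/2}A_\epsilon^{-iu}A_0^{1/2+iu}|e\rangle.$$

**Entropy production.** By (2.3), $W\Sigma_m=\langle e|A_\epsilon\log A_\epsilon-A_0\log A_0|e\rangle$. Use

$$x\log x=\int_0^\infty\Big(\frac x{1+t}-1+\frac t{x+t}\Big)dt,$$

and note that $\langle e|A_\epsilon-A_0|e\rangle=0$. The block inverse formula then gives

$$W\Sigma_m=\int_0^\infty\frac{\epsilon^2\,t\,|\langle\xi|(B+t)^{-1}|e\rangle|^2}{\delta+t-\epsilon^2\langle\xi|(B+t)^{-1}|\xi\rangle}\,dt.$$

Since $\langle\xi|(B+t)^{-1}|\xi\rangle\le\sum_k|c_k|^2$, the denominator exceeds $t$. With (2.6) we obtain

$$0<W\Sigma_m\le\epsilon^2\int_0^\infty\Big|\sum_k\frac{c_k\sqrt{r_k}}{r_k+t}\Big|^2dt=\epsilon^2\int w(u)\,|f(u)|^2\,du. \tag{A.1}$$

**Failure of recovery.** For smooth $g$ and $k\ge1$, first-order perturbation theory gives

$$g(A_\epsilon)|k\rangle=g(r_k)|k\rangle+\epsilon\,c_k\sqrt{r_k}\;\frac{g(r_k)-g(\delta)}{r_k-\delta}\,|0\rangle+O(\epsilon^2).$$

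Applying this to $x^{1/2}$ and $x^{-iu}$, at fixed $u$, yields

$$|a\rangle-|b_u\rangle=\frac{\epsilon\,h_\delta(u)}{\sqrt W}\,|0\rangle+O(\epsilon^2),\qquad h_\delta(u)=\sum_kc_k\,\frac{r_k^{1+iu}\delta^{-iu}-\sqrt{r_k\delta}}{r_k-\delta}.$$

For unit vectors, $1-|\langle a|b_u\rangle|^2=\|a-b_u\|^2-|\langle a|a-b_u\rangle|^2$. Because $\langle a|0\rangle=O(\epsilon)$, it follows that

$$1-|\langle a|b_u\rangle|^2=\frac{\epsilon^2|h_\delta(u)|^2}W+O(\epsilon^3),\qquad\lim_{\delta\to0}|h_\delta(u)|=|f(u)|. \tag{A.2}$$

**Proof of (4.9).** Measuring the projector on $|a\rangle$ shows that

$$D_{\rm meas}(\rho_{0|m}\|\tilde\rho_m^\nu)\ge-\log\langle a|\tilde\rho^\nu_m|a\rangle\ge\int\big(1-|\langle a|b_u\rangle|^2\big)\,\nu(du).$$

Insert this and (A.1) into the left side of (4.8), and multiply by $W/\epsilon^2$. Fatou's lemma and (A.2), first as $\epsilon\to0$ and then as $\delta\to0$, give (4.9).

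**Proof of (4.10).** Take $r_k=4^k$ and $c_k=1$. Then $|f(0)|^2=N^2$, while (2.6) gives

$$\int w\,|f|^2\,du=\sum_{k,l}\frac{(k-l)\log2}{\sinh[(k-l)\log2]}=O(N),$$

with the diagonal terms equal to one. Given $L$, choose $N$ large, then $\delta$ small, then $\epsilon$ small. By (A.1) and (A.2) we can arrange that

$$0<\Sigma_m\le L^{-1/2},\qquad-\log|\langle a|b_0\rangle|^2\ge L\,\Sigma_m.$$

Both $\Sigma_m$ and $-\log|\langle a|b_0\rangle|^2$ are additive over independent copies of the experiment. Take enough copies that the total entropy production lies between $L^{-1/2}$ and $2L^{-1/2}$. The overlap in (4.10) is then at most $e^{-\sqrt L}$. Letting $L\to\infty$ completes the proof.
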